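# A direct proof of Joyce's evolution theorem for special Lagrangian 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce constructed special Lagrangian 3-folds in $\mathbb C^3$ by evolving quadratic maps $\mathbb R^2\to\mathbb C^3$. The known proof rests on the Cartan–Kähler and Cauchy–Kovalevskaya theorems. We prove the theorem from the equality of mixed partial derivatives, and obtain existence for all time from two conserved quantities. We then give a short derivation of Joyce's explicit families, which also covers the two elliptic cases he left unsolved.

## 1. The theorem, previous work, and what is new

On $\mathbb C^3$ write $\langle a,b\rangle=\sum\bar a_jb_j=g(a,b)+i\omega(a,b)$ and $\Omega=\det$. An oriented real 3-fold is *special Lagrangian* if $\operatorname{Re}\Omega$ restricts to its volume form. Joyce's cross product is
$$a\times b=\tfrac12\overline{(a_2b_3-a_3b_2,\ a_3b_1-a_1b_3,\ a_1b_2-a_2b_1)},$$
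so that
$$2\langle a\times b,c\rangle=\Omega(a,b,c).\tag{1}$$

For $z_1(t),\dots,z_6(t)\in\mathbb C^3$ consider the system
$$\begin{gathered}
z_1'=2z_2\times z_3,\qquad z_2'=2z_1\times z_3,\qquad z_3'=-2z_1\times z_2,\\
z_4'=(z_1+z_2)\times z_5-z_3\times z_4,\qquad z_5'=(z_2-z_1)\times z_4+z_3\times z_5,\\
z_6'=z_4\times z_5,
\end{gathered}\tag{2}$$
and the constraints
$$\begin{gathered}
\omega(z_2,z_3)=\omega(z_1,z_3)=\omega(z_1,z_2)=\omega(z_4,z_5)=0,\\
\omega(z_1+z_2,z_5)-\omega(z_3,z_4)=\omega(z_2-z_1,z_4)+\omega(z_3,z_5)=0.
\end{gathered}\tag{3}$$
Put $h_1=\frac12(x^2+y^2)$, $h_2=\frac12(x^2-y^2)$, $h_3=xy$, and
$$Q=h_1z_1+h_2z_2+h_3z_3,\qquad \Phi(x,y,t)=Q+xz_4+yz_5+z_6 .$$

**Theorem 1** (Joyce [J, Theorem 5.1 and the paragraph after it]). *For all initial values, (2) has a unique solution on $\mathbb R$. If (3) holds at $t=0$, then it holds for all $t$, and $N=\Phi(\mathbb R^3)$ is special Lagrangian wherever it is nonsingular.*

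**Previous proofs.** Joyce deduces this from [J2, Theorem 3.5], which rests on the proof of [J1, Theorem 3.3]. That proof has three steps.

1. The Harvey–Lawson extension theorem [HL, Theorem III.5.5], proved by Cartan–Kähler theory, gives a special Lagrangian $N'$ containing the initial surface.
2. A second evolution equation is solved inside $N'$ by the Cauchy–Kovalevskaya theorem.
3. A first-variation argument and uniqueness identify the two evolutions.

Existence for all time comes from the case analysis in [J, §§7–9], together with [J2]. Lotay's extension to associative 3-folds [L] uses the same three steps. I know of no simpler published proof.

**What is new.** Section 2 is a complete proof of Theorem 1. It uses none of these steps and no case analysis. The real analogues of the identities (4) below appear for the Poisson-bracket Nahm equation in [CFZ, (32)–(33)]. The point here is that their Hermitian version also propagates the Lagrangian condition.

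Sections 3 and 4 are not needed for Theorem 1. They derive the explicit families that Joyce also lists among his main results [J, Theorems 8.4, 10.3, 11.5, 11.6]. A change of variables replaces his $6\times6$ eigenvalue calculation. We also solve his cases (b) and (c), and answer his periodicity question for case (c). These were left open in [J, §9.3].

## 2. Proof of Theorem 1

**The special Lagrangian property.** We have $\Phi_x=x(z_1+z_2)+yz_3+z_4$ and $\Phi_y=xz_3+y(z_1-z_2)+z_5$. So for any skew real-bilinear map $B$, with $B_{ij}=B(z_i,z_j)$,
$$B(\Phi_x,\Phi_y)=2h_1B_{23}+2h_2B_{13}-2h_3B_{12}+x(B_{15}+B_{25}-B_{34})+y(B_{24}-B_{14}+B_{35})+B_{45}.$$
Thus (2) says $\Phi_t=\Phi_x\times\Phi_y$, and (3) says $\omega(\Phi_x,\Phi_y)=0$. By (1),
$$\langle\Phi_t,\Phi_x\rangle=\langle\Phi_t,\Phi_y\rangle=0,\qquad \Omega(\Phi_x,\Phi_y,\Phi_t)=2|\Phi_t|^2.\tag{4}$$
Solutions of (2) are smooth, so mixed partials commute and
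$$\partial_t\,\omega(\Phi_x,\Phi_y)=\partial_x\,\omega(\Phi_t,\Phi_y)-\partial_y\,\omega(\Phi_t,\Phi_x)=0.\tag{5}$$
Hence (3) persists, and the Hermitian Gram matrix of $\Phi_x,\Phi_y,\Phi_t$ equals their Euclidean Gram matrix. Taking determinants, the volume they span is $|\Omega(\Phi_x,\Phi_y,\Phi_t)|$. By (4) this equals $\operatorname{Re}\Omega(\Phi_x,\Phi_y,\Phi_t)$. So $\Phi$ is an immersion exactly where $\Phi_t\ne0$, and it is special Lagrangian there.

The conclusion extends to any relatively open part of $N$ that is a smooth 3-fold, even if $\Phi$ degenerates over it. By Sard's theorem the regular values of $\Phi$ are dense in that part. By continuity $\operatorname{Re}\Omega$ has unit norm on all of it, and so orients and calibrates it.

**Existence for all time.** Let $\eta=(1,-1,-1)$, and let $(j,l,m)$ always denote a cyclic permutation of $(1,2,3)$. Put $\Delta=\Omega(z_1,z_2,z_3)$. The first line of (2) reads $z_j'=2\eta_jz_l\times z_m$, so (1) gives
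$$(|z_j|^2)'=2\eta_j\operatorname{Re}\Delta.\tag{6}$$
Thus $|z_1|^2+|z_2|^2$ and $|z_1|^2+|z_3|^2$ are constant. The unique local solution $z_1,z_2,z_3$ is therefore bounded and extends to $\mathbb R$. Then $z_4,z_5$ solve a linear system, and $z_6$ is an integral. ∎

## 3. The explicit families

Assume (3). The equations are invariant under $SU(3)\ltimes\mathbb C^3$ and time shifts. They are also invariant under affine changes of $(x,y)$, provided $t$ is multiplied by the determinant.

Call the maximum of $\dim\operatorname{span}_{\mathbb R}(z_1,z_2,z_3)$ the *rank*, and assume it is attained at $t=0$. Joyce's three families have rank two or three. The normal forms below are his. In each case $z_6=\int z_4\times z_5\,dt$, so it suffices to find $z_1,\dots,z_5$.

We use two facts. Real-independent vectors on which $\omega$ vanishes are complex-independent, since their two Gram matrices agree. Also, by (1),
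$$\Delta'=4\sum\eta_j|z_l\times z_m|^2.\tag{7}$$

### 3.1 Rank two

Let $\sum n_jz_j(0)=0$ with $0\neq n\in\mathbb R^3$. At $t=0$ we then have $z_l\times z_m=n_j\xi$ for some $\xi\ne0$. Since $\Delta\equiv0$, (7) gives $n_1^2=n_2^2+n_3^2$. So $\pm n$ is a value of $(h_1,h_2,h_3)$, and $Q(\cdot,\cdot,0)$ vanishes at a nonzero point. Moving this point to $(0,1)$ gives $Q(x,y,0)=x^2a+xyb$.

A shear, a rescaling of $x$ and $y$, and an element of $SU(3)$ make $a=(1,-i,0)$ and $b=(0,0,1)$. With $s=e^{it/2}$, substitution verifies the solutions
$$\begin{aligned}
z_1&=z_2=(s^2,-i\bar s^2,0),\qquad z_3=(0,0,1),\\
z_4&=\bigl(\gamma s+\delta\bar s,\ i\bar\delta s-i\bar\gamma\bar s,\ 2\alpha\bar s-2\bar\alpha s-\tfrac23(\beta\bar s^3+\bar\beta s^3)\bigr),\\
z_5&=(\alpha s+\beta\bar s,\ i\bar\alpha\bar s-i\bar\beta s,\ 0),
\end{aligned}$$
where $\alpha,\beta,\gamma,\delta\in\mathbb C$. For these, (3) reduces to $\operatorname{Im}(\alpha\bar\gamma+\beta\bar\delta)=0$.

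These are all the solutions up to translation of $(x,y)$. Indeed, they give arbitrary first and second components of $z_4(0),z_5(0)$. The imaginary parts of the third components are then fixed by (3), and translation changes their real parts arbitrarily. Integrating $z_4\times z_5$ termwise gives [J, Theorem 8.4].

### 3.2 Rank three

The group $SL(2,\mathbb R)$ acts on $(h_1,h_2,h_3)$ as $SO_0(1,2)$. Diagonalising the Gram matrix of $z_1(0),z_2(0),z_3(0)$ together with $\operatorname{diag}\eta$, we may take these vectors orthogonal. We then move them to the coordinate axes by $SU(3)$. By uniqueness they stay there. Write
$$\begin{gathered}
z_1=(w_1,0,0),\quad z_2=(0,w_2,0),\quad z_3=(0,0,w_3),\\
z_4=(p_1,p_2,q_3),\quad z_5=(q_1,-q_2,p_3).
\end{gathered}$$
The equations become
$$w_j'=\eta_j\overline{w_lw_m},\qquad p_j'=\tfrac12\eta_j\overline{(w_lp_m+w_mp_l)},\tag{8}$$
and $q$ satisfies the same equation as $p$.

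Put $\sigma(p,q)=\sum\eta_j\operatorname{Im}(\bar p_jq_j)$, which is constant on solutions by (5). The constraints are $\sigma(w,p)=\sigma(w,q)=\sigma(p,q)=0$. So the task is to find the five-dimensional real space
$$V=\{p:\ p\text{ solves (8)},\ \sigma(w,p)=0\}.$$
It contains $w$, and translating $(x,y)$ adds arbitrary real multiples of $w$ to $p$ and $q$.

By (7), $A=\operatorname{Im}\Delta=\operatorname{Im}(w_1w_2w_3)$ is constant. We treat $A\ne0$ and $A=0$ separately.

Write $S,C,D$ for the Jacobi functions $\operatorname{sn}t,\operatorname{cn}t,\operatorname{dn}t$ of modulus $k$, and put $\kappa=\sqrt{1-k^2}$. For $k<1$ let $\zeta=(C+i\kappa S)^{1/2}$ be the continuous root with $\zeta(0)=1$. Then $|\zeta|^2=D$, and differentiating $\zeta^2$ gives
$$2\zeta'=\bar\zeta\,(i\kappa C-S),\qquad D\zeta=\bar\zeta\,(C+i\kappa S).\tag{9}$$

### 3.3 The case $A\neq0$: Joyce's cases (c) and (d)

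By (6), $u_j:=\eta_j|w_j|^2=u-e_j$, where the $e_j$ are constants with sum zero and $u'=2\operatorname{Re}\Delta$. Put $R(X)=\prod(X-e_j)-A^2$. Then $u'^2=4R(u)$, and $u''=2R'(u)$ by (7). Since $R(e_j)<0\le R(u)$, the roots $\rho_i$ of $R$ satisfy
$$e_1<\rho_1\le u\le\rho_2<e_2,e_3<\rho_3.\tag{10}$$
Rescale so that $\rho_3-\rho_1=1$, and put $k^2=\rho_2-\rho_1<1$. After a time shift,
$$u=k^2S^2-\tfrac13(1+k^2),$$
and $w$ is determined by $w_j'/w_j=(\frac12u'-iA)/u_j$.

On the plane $H=\{b\in\mathbb R^3:\sum b_j=0\}$ define $(Mb)_j=3e_jb_j-e\cdot b$. This is $3\operatorname{diag}(e)$ followed by orthogonal projection to $H$. So $\operatorname{tr}M=0$ and $\operatorname{tr}M^2=3\sum e_j^2=3\sum\rho_j^2$. Hence $M^2=1-k^2+k^4$.

**Proposition 2.** *The elements of $V$ are exactly*
$$p_j=(c-\tfrac23b_j')\,w_j+b_jw_j',$$
*where*
$$b=\operatorname{Re}\bigl[\zeta\,\bigl(\kappa C-iS(M-k^2)\bigr)\mu\bigr],\quad \mu\in H\otimes\mathbb C,\qquad c=-\tfrac16\int e\cdot b\,dt.\tag{11}$$

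*Proof.* Since $\eta_j\operatorname{Im}(\bar w_jw_j')=-A\ne0$, we can write $p_j=a_jw_j+b_jw_j'$ with unique real functions $a_j,b_j$. The condition $\sigma(w,p)=0$ says $b\in H$. Using $w_j''=(2u+e_j)w_j$, equation (8) becomes
$$\begin{aligned}
a_j+b_j'&=\tfrac12(a_l+a_m),\\
a_j'+(2u+e_j)b_j&=\tfrac12(u_lb_m+u_mb_l)=\tfrac12(e\cdot b-ub_j)-e_jb_j.
\end{aligned}$$
With $c=\frac13\sum a_j$, the first line says $a_j=c-\frac23b_j'$. The second then says $c'=-\frac16e\cdot b$ and
$$Lb=Mb,\qquad L=\frac{d^2}{dt^2}-\frac{15}4u.$$

This is Lamé's equation of degree $3/2$. Its algebraic solutions go back to Brioschi, Halphen and Ince (see [V]), and we verify them directly. From (9), $2D\zeta'=(i\kappa-k^2SC)\zeta$ and $\zeta''=\frac34u\zeta$. Together with $C''=(2k^2S^2-1)C$ and $S''=(2k^2S^2-1-k^2)S$, these give
$$L(\zeta C)=\zeta(k^2C-i\kappa S),\qquad L(\zeta S)=\zeta(i\kappa C-k^2S).$$
Since $M^2=\kappa^2+k^4$, the function $b$ in (11) satisfies $Lb=Mb$.

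Its initial data are $b(0)=\kappa\operatorname{Re}\mu$ and $b'(0)=(M-\frac{1+k^2}2)\operatorname{Im}\mu$. These are arbitrary, because $M^2-(\frac{1+k^2}2)^2=\frac34\kappa^4\neq0$. ∎

For $k>0$ this solves case (c). For $k=0$, which is case (d), we have $w_j=w_j(0)e^{i\nu_jt}$ with $\nu_j=-A/u_j$. Here $\sum\nu_j=0$ and $\nu_l\nu_m=u_j$, so $\nu_1^2-\nu_2\nu_3=-3u=1$. Thus $\nu_j=a_j/\lambda$ in the notation of [J, §11].

In this case $\zeta=e^{it/2}$ and $M^2=1$. So, modulo $w$, each $p_j/w_j$ is a combination of $e^{\pm it/2}$ and $e^{\pm3it/2}$, with coefficients given by (11). The $j$th component of $z_4\times z_5$ is a combination of the $e^{i(\nu_j+n)t}$ with $|n|\le3$. Integrating termwise gives the family of [J, Theorem 11.5].

*A correction.* The expanded formulas for $z_6=(r_1,r_2,r_3)$ in the arXiv text of that theorem omit the terms with even $n$, which need not vanish. For example, if $\nu_2=\nu_3$, $q=0$ and $0\ne\mu\in\mathbb C(0,1,-1)$, then $r_1'=\frac12\overline{p_2p_3}$ has a nonzero term with $n=0$. The theorem holds with $r_j$ equal to the integrals by which Joyce defines them.

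### 3.4 The case $A=0$: Joyce's cases (a) and (b)

A diagonal element of $SU(3)$ makes $w$ real with $w_2(0),w_3(0)>0$. The system (8) is symmetric in the indices 2 and 3. So, after rescaling and shifting time, we may take $w=(kS,kC,D)$ with $0<k\le1$. The equation for $p$ splits into real and imaginary parts.

For real $v$, we have $iv\in V$ exactly when
$$v_j'=-\tfrac12\eta_j(w_lv_m+w_mv_l),\qquad w_3v_3=w_1v_1-w_2v_2.\tag{12}$$
For $k<1$, the real and imaginary parts of $(i\kappa\bar\zeta,-\bar\zeta,k\zeta)$ are independent solutions. Indeed, by (9) the last condition holds, and both sides of the three differential equations equal
$$\tfrac12\zeta(\kappa^2C-i\kappa S),\qquad\tfrac12\zeta(S+i\kappa C),\qquad\tfrac12k\bar\zeta(i\kappa C-S).$$
For $k=1$, two independent solutions are $(0,-1,1)\sqrt{\operatorname{sech}t}$ and $(2,\sinh t,\sinh t)\sqrt{\operatorname{sech}t}$.

Given a solution $v$ of (12), choose $J$ with $J'=(w_1v_1+w_2v_2)/(2w_3^2)$. Eliminating $v_3$ gives
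$$(v_2/w_3)'=\tfrac12v_1+w_1J',\qquad (v_1/w_3)'=-\tfrac12v_2+w_2J'.$$
These three identities say that
$$\hat v=(v_2,v_1,0)/w_3-Jw$$
is a real solution of (8). Then $w$, the two $iv$ and the two $\hat v$ are independent at $t=0$, so they form a basis of $V$.

For $k<1$ this solves case (b). For $k=1$ the two $\hat v$ are
$$\tfrac12w\int_0^t\sqrt{\cosh\tau}\,d\tau-(\sqrt{\cosh t},0,0)\qquad\text{and}\qquad(0,1,-1)\sqrt{\cosh t},$$
which gives [J, Theorem 10.3].

## 4. Periodicity

Keep the setting of §3.3. Let $T=2K(k)$, where $K$ is the complete elliptic integral, so that $S$ and $C$ change sign under $t\mapsto t+T$. Then
$$w_j(t+T)=e^{i\theta_j}w_j(t),\qquad\theta_j=-A\int_0^T\frac{dt}{u_j}.$$
Since $\Delta$ is $T$-periodic and stays in a half-plane, $\sum\theta_j=0$. So $U=\operatorname{diag}(e^{2i\theta_j})$ lies in $SU(3)$.

**Theorem 3.** *Let $A\ne0$. After translations of $(x,y)$ and of $\mathbb C^3$,*
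$$\Phi(x,y,t+2T)=U\,\Phi(-x,-y,t).\tag{13}$$
*If all $\theta_j\in\pi\mathbb Q$, then $\Phi$ descends to a proper map $S^1\times\mathbb R^2\to\mathbb C^3$, with $\Phi=Q+O(|\Phi|^{1/2})$ at infinity. For fixed $w$, it is an immersion for almost every pair $p,q\in V$ with $\sigma(p,q)=0$.*

*Proof.* We first show that $U-1$ is invertible. Substitute $S=\sin\varphi$, so that $dt=d\varphi/\sqrt{\rho_3-u}$, and use $A^2=\prod_i(\rho_i-e_j)$. This gives
$$|\theta_j|=\int_0^\pi\sqrt{\frac{\rho_3-e_j}{\rho_3-u}}\ \frac{\sqrt{(\rho_1-e_j)(\rho_2-e_j)}}{|\rho_1-e_j|\cos^2\varphi+|\rho_2-e_j|\sin^2\varphi}\,d\varphi.$$
The second factor has integral $\pi$. By (10), the first exceeds 1 for $j=1$ and is less than 1 for $j=2,3$. Since $\sum\theta_j=0$, we get $0<|\theta_2|,|\theta_3|<\pi<|\theta_1|<2\pi$. So no $e^{2i\theta_j}$ equals 1.

Next, $\zeta(t+2T)=-\zeta(t)$, so $b(t+2T)=-b(t)$ in (11). The same holds for $c$ after adding a constant, which amounts to translating $(x,y)$. Thus $z_4,z_5$ are multiplied by $-U$ after time $2T$, and $z_6(t+2T)-Uz_6(t)$ is constant. As $U-1$ is invertible, a translation of $\mathbb C^3$ removes this constant. This proves (13).

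If $U$ has finite order $n$, then $\Phi$ is invariant under $(x,y,t)\mapsto((-1)^nx,(-1)^ny,t+2nT)$. The quotient is diffeomorphic to $S^1\times\mathbb R^2$. The $z_i$ are bounded and $|Q|\ge h_1\min|w_1|$, with $\min|w_1|>0$. This gives properness and the asymptotics.

Finally, $\sigma$ is nondegenerate on $V/\mathbb Rw\cong\mathbb R^4$. So, modulo translation of $(x,y)$, the pairs $(p,q)$ form a 7-dimensional quadric. Suppose $\Phi$ fails to be an immersion at some point, which we translate to $(0,0,t)$. Then $z_4(t)=\xi\cos\alpha$ and $z_5(t)=\xi\sin\alpha$ for some $\alpha\in\mathbb R$ and $\xi\in\mathbb C^3$. With $d_j=\operatorname{Im}(\bar w_j\xi_j)$, (3) gives two independent linear conditions:
$$(d_1-d_2)\cos\alpha=d_3\sin\alpha,\qquad(d_1+d_2)\sin\alpha=d_3\cos\alpha.$$
So $(t,\alpha,\xi)$ ranges over a 6-manifold, and it determines $(p,q)$ smoothly. The bad pairs therefore have measure zero in the quadric. ∎

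For $k>0$, the least period of $u$ is $T$, so $w$ is periodic exactly when all $\theta_j\in\pi\mathbb Q$. This answers Joyce's question in case (c): *whenever $w$ is periodic, every solution $\Phi$ built on it is periodic.*

For $k=0$ we have $\theta_j=\pi a_j/\lambda$. In [J, Theorem 11.6] the $a_j$ are coprime integers and $\lambda$ is an odd integer, so $U$ has order $\lambda$. Theorem 3 then gives that theorem: $N$ is closed, is generically an immersed $S^1\times\mathbb R^2$, and is asymptotic to the cone $Q(\mathbb R^3)$ to order $|\Phi|^{1/2}$. The involution $(x,y)\mapsto(-x,-y)$ exhibits $Q$ as a double cover of the cone as Joyce parametrises it. (When $a_1$ is even, that parametrisation is itself two-to-one.)
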